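\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\HH{\mathbb H}
\def\KK{\mathbb K}\def\FF{\mathbb F}\def\TT{\mathbb T}
\def\A{\mathcal A}\def\B{\mathcal B}\def\I{\mathcal I}\def\J{\mathcal J}\def\M{\mathcal M}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Mutual Birkhoff-James classification of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real or complex $C^*$-algebra of any dimension greater than one is determined, together with its underlying field, up to linear isometry by the undirected graph of mutual Birkhoff-James orthogonality. In finite dimensions this graph determines the algebra up to $*$-isomorphism.
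\end{abstract}
\maketitle

\section{Introduction}

In a normed space over $\FF\in\{\RR,\CC\}$, a vector $u$ is \emph{Birkhoff-James (BJ) orthogonal} to $v$, written $u\perp v$, if $\|u+\lambda v\|\ge\|u\|$ for every $\lambda\in\FF$; see \cite{james}. Unlike orthogonality in a Hilbert space, this relation is usually not symmetric. Its symmetric part,
$$u\sim v\quad\text{if}\quad u\perp v\ \text{ and }\ v\perp u,$$
is \emph{mutual BJ orthogonality}. The undirected graph which it defines on the one-dimensional subspaces is the \emph{orthograph} of \cite{symm}.

Kuzma and Singla \cite[Theorem 1.1]{KS} proved that a bijection preserving $\perp$ in both directions, a \emph{BJ-isomorphism}, determines a finite-dimensional $C^*$-algebra of dimension at least two, as well as its field. Kuzma and Stefanovi\'c \cite{KSt} described these maps for finite-dimensional complex algebras. Tanaka \cite{tanaka2,tanaka3} obtained the classification for complex abelian algebras of any dimension. For the strong BJ orthogonality, whose definition uses the multiplication, see \cite{KST}.

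We extend the theorem of Kuzma and Singla in two ways at once. There is no upper bound on the dimension, and only the undirected relation has to be preserved.

\begin{theorem}\label{main}
Let $\A$ and $\B$ be $C^*$-algebras over the fields $\FF_1$ and $\FF_2$, with $\dim\A\ge2$. Suppose a bijection $\phi\colon\A\to\B$ satisfies $u\sim v\Longleftrightarrow\phi(u)\sim\phi(v)$. Then:
\begin{enumerate}
\item $\FF_1=\FF_2$,
\item $\A$ and $\B$ are linearly isometric,
\item if $\dim\A<\infty$, then $\A$ and $\B$ are isomorphic as $C^*$-algebras.
\end{enumerate}
\end{theorem}

The algebras need not be unital or separable. Item (1) fails for $\RR$ and $\CC$ in dimension one. Item (3) fails in infinite dimensions, because an algebra and its opposite are the same normed space but need not be isomorphic \cite{connes}. Note also that $\phi$ need not be a BJ-isomorphism: in $\FF\oplus\FF\oplus\FF$, swapping $(1,\frac12,0)$ and $(1,-\frac12,0)$ preserves $\sim$, although $(1,1,0)$ is BJ orthogonal only to the second vector.

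\section{Proof of main theorem}

Since the direction of an edge cannot always be recovered, we use a different substitute for it in each of three cases. Matrix algebras are distinguished by counting the traces of neighbourhoods on finite sets. In a non-prime algebra, inclusions between neighbourhoods reveal a pair of ideals. This gives an isometry in each of their irreducible representations, and we glue these isometries together. In an infinite-dimensional prime algebra we recover linear dependence. Everything proved for $\phi$ also applies to $\phi^{-1}$.

\subsection{Notation and tools}
Let $\TT=\{\lambda\in\FF;\ |\lambda|=1\}$ and $N(S)=\{y;\ y\sim s\text{ for all }s\in S\}$. Elements with $N(x)=N(x')$ are \emph{twins}. Only $0$ is adjacent to itself, so $\phi(0)=0$. Ideals are closed and two-sided. For the standard facts below see \cite{pedersen,li}; the real versions follow by complexification.

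A \emph{block} of $\A$ is an equivalence class $\pi$ of irreducible representations. Its space $H_\pi$ is a right Hilbert space over $\KK_\pi\in\{\RR,\CC,\HH\}$, with $\KK_\pi=\CC$ if $\FF=\CC$, and $\pi(\A)$ is strongly dense in the algebra $B(H_\pi)$ of bounded $\KK_\pi$-linear operators. We let $\A$ act on $\bigoplus H_\pi$. The blocks of an ideal are those which do not annihilate it. Rank, and orthogonality of vectors, refer to $\KK_\pi$; linear dependence of operators refers to $\FF$. Put $\langle\xi,\eta\rangle_\FF=\operatorname{Re}\eta^*\xi$ if $\FF=\RR$, and $\langle\xi,\eta\rangle_\FF=\eta^*\xi$ if $\FF=\CC$. The numerical range $W(m)=\{\langle m\zeta,\zeta\rangle_\FF;\ \|\zeta\|=1\}$ of a matrix is convex.

An \emph{atom} is an operator $v=\eta\xi^*$, where $\xi,\eta$ are unit vectors in one block. Its \emph{row} is $\eta H_\pi^*$ and its \emph{column} is $H_\pi\xi^*$. The functionals $f_v(x)=\langle x\xi,\eta\rangle_\FF$ are the extreme points of the dual unit ball. Their finite linear combinations will be called \emph{finite} functionals. Operators $x,y$ are \emph{disjoint} if $x^*y=xy^*=0$.

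For $x\ne0$ let $\partial x$ be the set of norm-one functionals with $f(x)=\|x\|$. It is a weak$^*$ compact face of the dual ball. If $f_v\in\partial x$, then $x\xi=\|x\|\eta$ and $x^*\eta=\|x\|\xi$. By \cite{james}, $x\perp y$ if and only if $f(y)=0$ for some $f\in\partial x$, and by Carath\'eodory's theorem $f$ can be taken to be a convex combination of extreme points. We say that $x$ \emph{peaks at} $v$ if $|f_v(x)|=\|x\|$, and put
$$M(x)=\{\pi;\ x\text{ peaks at an atom of }\pi\},\qquad U(x)=\{\pi;\ \pi(x)\ne0\}.$$

For non-zero $b,c$ write $c\preceq b$ if $\partial c\subseteq\lambda\partial b$ for some $\lambda\in\TT$. This holds if and only if $c\perp y$ implies $b\perp y$, where $y$ may be restricted to any ideal containing $b$ and $c$. Indeed, the latter condition gives $|f(b)|=\|b\|$ on $\partial c$, and a convex subset of a circle is a point. We will use three further facts.

\emph{Lifts.} Let $p$ be a finite-rank projection and $t=ptp$ an operator of norm one, both block diagonal. By Kadison's transitivity theorem $t$ has a \emph{lift}, that is, an $x\in\A$ of norm one with $xp=px=t$. It can be chosen positive or skew-adjoint if $t$ is, and inside any hereditary subalgebra whose essential subspace contains the range of $p$. We enlarge $p$ without comment to prescribe $x$ on finitely many further vectors. Put $\partial t=\conv\{f_v;\ f_v(t)=1\}$.

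The positive lifts $e$ of $p$ form a convex set with infimum $p$ in $\A^{**}$. So the compact sets $\partial(exe)$ decrease to $\partial t$, and there are \emph{narrow} lifts, for which $\partial x$ lies in a prescribed weak$^*$ neighbourhood of $\partial t$. Similarly, if $t$ is a partial isometry and $\partial t\subseteq\partial y$, we can \emph{shrink} $y$ to $e'ye$, where $e,e'$ are positive lifts of $t^*t,tt^*$. Then $\partial t\subseteq\partial(e'ye)\subseteq\partial y$, and $e'ye$ can be made narrow in the same sense.

\emph{Cut-offs.} For a level $0\le t<1$ choose continuous $\chi,\psi\colon[0,1]\to[0,1]$ with $\chi=1$ on $[0,t]$, $\psi(1)=1$ and $\chi\psi=0$. For $\|x\|=1$ let
$$x^\sharp=x\psi(|x|),\qquad Q_x(a)=\chi(|x^*|)\,a\,\chi(|x|).$$
Then $\partial x^\sharp=\partial x$, and $x^\sharp$ is disjoint from $Q_x(\A)$. If $\|\pi(x)\|\le t$, then $\pi(x^\sharp)=0$ and $\pi\circ Q_x=\pi$.

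\emph{Common neighbours.} If $\dim\A\ge2k+1$, then any $k$ elements $x_i$ have a non-zero common neighbour (cf.\ \cite{symm}). Indeed, for $f_i\in\partial x_i$ the space $\bigcap\ker f_i$ has larger dimension than $\spn\{x_i\}$. By the Krein-Krasnosel'skii-Milman lemma \cite[Lemma IV.2.3]{kato} it contains a non-zero vector BJ orthogonal to that span.

\begin{lemma}\label{kernel}
Let $f_v\in\partial c$ and $f_v(y)=0$. Then the ideal generated by $c$ contains $c'$ with $f_v\in\partial c'\subseteq\partial c$ and $c'\sim y$.
\end{lemma}
\begin{proof}
We may assume $y\not\perp c$ and $\|y\|=\|c\|=1$. It suffices to find an extreme $g\in\partial y$ whose values on $\{a;\ \|a\|=f_v(a)=1\}$, with $a$ in the ideal, fill a neighbourhood of $0$. For then $c'=a+\varepsilon c$ can be chosen with $g(c')=0$.

If $g$ and $v=\eta\xi^*$ belong to different blocks, a lift does this. Otherwise let $g=f_w$ with $w=\eta'\xi'^*$. The values fill the disc in $\FF$ with centre $g(v)$ and radius $s=(1-|\eta^*\eta'|^2)^{1/2}(1-|\xi^*\xi'|^2)^{1/2}$. In this block $y=w+y_0$ with $y_0$ disjoint from $w$, so $|g(v)|=|f_v(y_0)|\le s$. Since $g(c)\ne0$, we have $s>0$. If $|g(v)|=s$, then $y_0$ attains the norm one. In that case we can choose $w$ anew with $\xi^*\xi'=0$, and then $g(v)=0<s$.
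\end{proof}

Taking $c$ narrow, we see that $N(x)\subseteq N(x')$ and $f_v(x)=0$ imply $f_v(x')=0$. Thus $x'\xi\in\FF x\xi$ for all $\xi\in H_\pi$, and so
\begin{equation}\label{local}
N(x)\subseteq N(x')\quad\Longrightarrow\quad\pi(x')\in\FF\pi(x)\text{ for every block }\pi.
\end{equation}

\begin{lemma}\label{blocks}
Let $\tau$ be a bijection from the atoms of some blocks of $\A$ onto the atoms of some blocks of $\B$, both taken up to scalars. Suppose $\tau$ preserves in both directions linear dependence, and also the relation $f_v(w)=0$ for atoms in a common row or column. Then $\tau$ induces a bijection $\pi\mapsto\pi'$ of these blocks, and $\FF_1=\FF_2$ unless all of them are one-dimensional.

If $\FF_1=\FF_2=\FF$, then $\KK_\pi=\KK_{\pi'}$, and there are maps $T_\pi\colon B(H_\pi)\to B(H_{\pi'})$ of the form $a\mapsto UaV^{-1}$ or $a\mapsto Ua^*V^{-1}$ with $\tau v\in\TT\,T_\pi v$. Here $U,V$ are bijective isometries, semilinear for the same automorphism of $\KK_\pi$. In an \emph{exceptional} block, meaning that $\FF=\RR$ and $\pi(\A)=\CC$, this is claimed only for $v=\pm1,\pm i$.
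\end{lemma}
\begin{proof}
Two non-proportional atoms share a row or a column exactly when their span contains a third line of atoms. So $\tau$ maps rows and columns onto rows and columns, and blocks onto blocks. By Uhlhorn's theorem \cite{uhlhorn}, an orthogonality isomorphism between the lines of two Hilbert spaces of dimension at least three forces their fields to agree, and comes from a linear or conjugate-linear isometry.

If $H_\pi=\KK_\pi$, the block is a single row, of dimension $1$, $2$ or $4$. The first two cases are clear. In the third, $\tau$ comes from an orthogonal map of $\HH$, and such maps have the stated form. In every other block, distinct rows meet trivially while each row meets each column. After composing with the adjoint we may thus assume that rows go to rows.

Let $\dim_{\FF_1}H_\pi\ge3$. Uhlhorn's theorem gives $\FF_1=\FF_2$ and $\tau(\eta\xi^*)=(U_\xi\eta)\beta(\xi)^*$. The isometry $U_\xi$ maps $\KK_\pi$-lines onto $\KK_{\pi'}$-lines by a bijection independent of $\xi$. Hence the maps $U_\xi$ are semilinear and differ by right scalar factors, which we absorb in $\beta(\xi)$. The same argument on a row gives $\tau(\eta\xi^*)=(U\eta)(V\xi)^*$. If $\FF=\RR$, then $(\eta\mu)(\xi\mu)^*=\eta\xi^*$ shows that the automorphisms of $U$ and $V$ agree up to sign at each unimodular $\mu$. Taking squares, they agree. If $\FF=\CC$, they agree by the following criterion: four atoms $\eta_i\xi_i^*\in\M_2(\FF)$ in distinct rows and columns are dependent exactly when a projectivity sends $\bar\xi_i$ to $\eta_i$ for all $i$.

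There remain the blocks $\M_2(\FF)$. By this criterion, the two maps of projective lines which make up $\tau$ differ by a projectivity, and conjugate $PGL_2(\FF_1)$ onto $PGL_2(\FF_2)$. Normalized to fix $0,1,\infty$, such a map conjugates dilations to dilations and translations to translations, so it is a field isomorphism $\alpha$. Thus $\FF_1=\FF_2$, and $\tau$ comes from $\alpha$-semilinear maps $U,V$ which preserve orthogonality. The orthogonal pairs $e_1+ze_2,\ \bar ze_1-e_2$ show that $\alpha$ commutes with conjugation and that $U,V$ are multiples of isometries.
\end{proof}

\subsection{Matrix algebras}
Let $\A=\M_n(\KK)$, $d=\dim_\RR\KK$ and $\delta=\dim_\RR\FF$. Twins are proportional by \eqref{local}, so we work in the projective space of $\A$, whose real dimension is $D=n^2d-\delta$. Let $\Sigma$ be the set of non-smooth points, that is, of matrices whose largest singular value is multiple. Those of multiplicity two form a dense open manifold $\Sigma_2\subseteq\Sigma$. A parameter count in the singular value decomposition gives $\sigma:=\dim\Sigma=D-d-1$ for $n\ge2$.

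For a set $X$ of vertices let $\vc X$, its \emph{VC-density}, be the infimum of the exponents $s$ such that the number of sets $N(x)\cap Z$, $x\in X$, is $O(|Z|^s)$ for finite $Z$. This is a graph invariant, and $\vc(X\cup X')=\max(\vc X,\vc X')$. The relation $\sim$ is semialgebraic, and $m$ polynomials of bounded degree have $O(m^k)$ sign patterns on a $k$-dimensional real variety \cite{BPR}. Hence $\vc X\le\dim X$ for semialgebraic $X$.

\begin{lemma}\label{vc}
If $n\ge3$, then $\vc X=\sigma$ for every non-empty open $X\subseteq\Sigma$.
\end{lemma}
\begin{proof}
We may take $X$ to be a small neighbourhood of $\operatorname{diag}(1,1,s_3,\dots)$ with $0<s_3<1$, the entries being in decreasing order. Let $\mu$ be a probability measure on $\Sigma_2$ equivalent to the volume, and put $\varrho(x,x')=\mu(N(x)\triangle N(x'))$. We show first that $\varrho(x,x')>0$ for distinct $x,x'\in X$.

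There are $\xi$ near $e_1$ and $\eta$ near $e_2$ with $\langle x\xi,\eta\rangle_\FF=0\ne\langle x'\xi,\eta\rangle_\FF$. Otherwise $x\xi,x'\xi$ would be $\FF$-dependent on an open set, hence everywhere, and $x'\in\FF x$. Choose unit vectors $\xi_2,\eta_2$ near $e_3$, with $\xi_2$ orthogonal to $\xi,x'^*\eta$ and $\eta_2$ orthogonal to $\eta,x'\xi$. The compression of $x'$ to these two frames is diagonal. After multiplying $\eta_2$ by an element of $\TT$, the matrix $y=\eta\xi^*+\eta_2\xi_2^*$ therefore satisfies $y\not\perp x'$, which is an open condition.

Let $\kappa$ be the compression of $x$ to the same frames. Moving $\xi_2$ slightly, we arrange $|\kappa_{12}|\ne|\kappa_{21}|$. The vectors $(1,t)$ with small $t$ then show that $0$ is interior to $W(\kappa)$. Also, the compression of $y$ to the top singular vectors of $x$ is near $e_2e_1^*$, so its numerical range has $0$ in its interior too. Thus a neighbourhood of $y$ in $\Sigma_2$ lies in $N(x)\setminus N(x')$.

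The boundary of $\sim$ in $\Sigma_2\times\Sigma_2$ is semialgebraic and nowhere dense. Its fibres are therefore null outside a nowhere dense set, and $X$ contains a closed $\sigma$-cube on which $\varrho$ is a continuous metric. Hausdorff dimension is at least topological dimension \cite[Chapter VII]{HW}. So, for $s<\sigma$ and small $\varepsilon$, the cube contains $\lceil\varepsilon^{-s}\rceil$ points at mutual $\varrho$-distance at least $\varepsilon$. As in Dudley's sampling argument \cite{dudley}, $\lceil3\sigma\varepsilon^{-1}\log\varepsilon^{-1}\rceil$ independent $\mu$-random vertices separate all these points with positive probability. Hence $\vc X\ge s$.
\end{proof}

\begin{proposition}\label{simple}
Theorem \ref{main} holds if $\A$ and $\B$ are simple and finite-dimensional.
\end{proposition}
\begin{proof}
Let $\beta$ be the supremum of $\vc P+\vc Q$ over non-empty sets of vertices with $Q\subseteq N(P)$. Suppose $P$ consists of smooth points whose supporting functionals span a space of dimension $r$. Then $P$ and $Q$ lie in semialgebraic sets of dimensions at most $(r-1)\delta+(n-1)^2d$ and $D-r\delta$. So
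\begin{equation}\label{smooth}
\vc P+\vc Q\le2D-(2n-1)d,
\end{equation}
which is less than $2\sigma$ if $n\ge3$.

\textbf{Case 1:} $n\ge3$. Each $x=\operatorname{diag}(1,1,s_3,\dots)\in\Sigma$ is adjacent to all points of $\Sigma$ near $e_2e_1^*+e_3e_2^*$, because both relevant compressions are non-zero nilpotent matrices. If $x\in\Sigma_2$, this persists for nearby points of $\Sigma$. By Lemma \ref{vc} and \eqref{smooth}, $\beta=2\sigma$, and every pair attaining $\beta$ has $\vc(P\cap\Sigma)=\vc(Q\cap\Sigma)=\sigma$.

For an atom $v$ and $y\ne0$, the value $f_v(uyu')$ cannot vanish for all unitaries $u,u'$ near $1$. So $\dim(\Sigma\cap\ker f_v)<\sigma$, and the union $\Sigma_0$ of all pairs attaining $\beta$ satisfies $\Sigma_2\subseteq\Sigma_0\subseteq\Sigma$. Consequently the graph determines
$$\Sigma=\{x;\ \vc(N(x)\cap\Sigma_0)=\sigma\}.$$

For an atom $v$ we have $N(v)\cap\Sigma=\Sigma\cap\ker f_v$. This set spans $\ker f_v$, as one sees from sums and differences of disjoint matrix units. If $x=\operatorname{diag}(1,s_2,\dots)$ is smooth, then $N(x)\cap\Sigma\subseteq N(e_1e_1^*)\cap\Sigma$. When $s_2>0$ the inclusion is strict: add to $e_2e_2^*$ the positive norm-one multiple of $e_1e_3^*+e_3e_1^*+e_3e_3^*$ to get $y\in\Sigma$ with $y\not\perp x$. So the atoms are the smooth points for which $N(x)\cap\Sigma$ is maximal among smooth points. Their largest clique has size $m=n^2d/\delta$. Now $m-\sigma=d+2$ if $\FF=\RR$, whereas $m-\sigma=5-n^2<0$ if $\FF=\CC$. This determines $\FF$, $\KK$ and $n$ among the algebras with $n\ge3$.

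\textbf{Case 2:} $n\le2$. Let $\nu$ be the least size of a set of vertices without a common neighbour. Clearly $\nu(\KK)=d/\delta$. Also $\nu(\M_2(\KK))=2d/\delta$. The lower bound is the fact on common neighbours. For the upper bound use $\mu(e_1e_1^*+\frac12e_2e_2^*)$ and $\mu(e_1e_2^*+\frac12e_2e_1^*)$, with $\mu$ in an $\FF$-basis of $\KK$. A common neighbour has zero first row, so it has rank at most one, and then its second row vanishes too. Adding five matrix units gives $\nu(\M_3(\RR))\le7<\nu(\M_2(\HH))$.

By \eqref{smooth} we have $\beta\le8$ in Case 2, except that $\beta\le20$ for $\M_2(\HH)$. In Case 1, $\beta=12$ for $\M_3(\RR)$ and $\beta\ge26$ otherwise. So $\beta$ and $\nu$ separate the two cases. The largest clique of $\KK$ has size $\nu$, while $\M_2(\KK)$ has one of size $2\nu$. It remains to distinguish $\M_2(\RR)$ from the complex algebra $\M_2(\CC)$.

In the latter, every vertex $x$ has a partner $x'\ne x$ such that $N(\{x,x'\})$ contains infinitely many disjoint edges. Indeed, take both diagonal and use $e_1e_2^*\pm\lambda e_2e_1^*$, $\lambda\in\TT$. In $\M_2(\RR)$ this fails for $x=\operatorname{diag}(1,\frac12)$. At most two lines of atoms $v$ satisfy $f_v(x)=f_v(x')=0$, since otherwise the annihilator of $x,x'$ would be a row or a column and $x$ would have rank one. A smooth common neighbour is $y=v+tv'$, with such a $v$ and an atom $v'$ disjoint from it. The equation $y_{11}=0$ determines $t$ unless $y$ is off-diagonal. A non-smooth neighbour is off-diagonal too. Finally, the off-diagonal matrices carry only two edges.
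\end{proof}

\subsection{Non-prime algebras}
For non-zero elements write $x\sqsubseteq x'$ if $N(x)\subseteq N(x')$. A lower or upper bound in this order is \emph{proper} if it is not a twin. Call $x'$ a \emph{weighting} of $x$ if $\pi(x')\in[0,\infty)\pi(x)$ for all $\pi$. A \emph{scalar summand} is an ideal isomorphic to $\RR$, $\CC$ or $\HH$. We call $x$ \emph{singular} if $M(x)$ consists of the block of one scalar summand.

\begin{lemma}\label{order}
\textup{(a)} If $\lambda x'$ is a weighting of $x$ for some $\lambda\in\TT$, and $M(x)\subseteq M(x')$, then $x\sqsubseteq x'$.

\textup{(b)} The converse holds if $x$ is not singular. For any $x$, if $x\sqsubseteq x'$ and $x'$ annihilates an ideal of dimension at least two, then $M(x)\subseteq M(x')$.

\textup{(c)} If $w$ is not singular and $N(w)=N(b)\cap N(p)$ with $b,p\ne0$, then $U(w)\in\{U(b),U(p)\}$ and $M(w)\in\{M(b),M(p)\}$.
\end{lemma}
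\begin{proof}
We normalize all elements. (a) Clearly $x\preceq x'$. If a convex combination of extreme points of $\partial y$ annihilates $x$, then changing its coefficients gives one which annihilates $x'$.

(b) By \eqref{local}, $\pi(x')=h(\pi)\pi(x)$. Let $\pi_1\ne\pi_2$ belong to $U(x')$. We look for a finite-rank $t$ which is annihilated by a finite functional in $\partial x$, and has $\partial t=[f_{v_1},f_{v_2}]$ for atoms $v_i$ of $\pi_i$ with $f_{v_1}(x)>0>f_{v_2}(x)$. Narrow lifts of $t$ are then adjacent to $x$, hence to $x'$, which gives $h(\pi_1)/h(\pi_2)>0$.

If $M(x)\not\subseteq\{\pi_1,\pi_2\}$, any such $t=v_1+v_2$ works. If $M(x)=\{\pi_1,\pi_2\}$, choose $f_{v_1},-f_{v_2}\in\partial x$. If $M(x)=\{\pi_1\}$ and $H_{\pi_1}\ne\KK_{\pi_1}$, then $\pi_1(x)$ has a compression $\operatorname{diag}(1,a)$ with $a\ge0$. In these frames we use a positive multiple of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ as the $\pi_1$-part of $t$. In the last case, $M(x)=\{\pi_1\}$ and $H_{\pi_1}=\KK_{\pi_1}$, we already know that $h$ has constant phase away from $\pi_1$. If the phase at $\pi_1$ were different, a spectral projection of the normal element $x^*x'$ would be supported in $\pi_1$ alone, and $x$ would be singular.

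Suppose next that $\pi\in M(x)\setminus M(x')$, and let $f\in\partial x$ be an extreme point in $\pi$. Then $\|\pi(x')\|<1$; consider cut-offs at levels $t\ge\|\pi(x')\|$. Assume $\dim Q_{x'}(\A)\ge2$ for one of them. Rotate $x'$ so that some element of $\partial x'$ is positive at $x$. Choose a norm-one $c\in Q_{x'}(\A)\cap\ker f$, rotated so that some element of $\partial c$ is non-positive at $x$. Then $y=x'^\sharp+c$ satisfies $y\sim x$ and $x'\not\perp y$, a contradiction. This proves the last assertion of (b).

Otherwise $Q_{x'}(\A)$ is always one-dimensional. Then $\pi$ is the block of a summand $\FF$, and $x'$ has norm one in every other block. If $x$ is not singular, $M(x)$ contains a second block, and we can rotate $x'$ so that $\partial x\cap\partial x'\ne\emptyset$. Taking $c\in Q_{x'}(\A)$ with $f(c)=-1$ gives the same contradiction.

(c) By (b) we may assume that $b,p$ are weightings of $w$. Suppose $\pi_1\in U(w)\setminus U(b)$ and $\pi_2\in U(w)\setminus U(p)$. Neither lies in $M(w)$. Let $t$ be a sum of atoms $v$ with $f_v(w)>0$, one from each block in $\{\pi_1,\pi_2\}$. A narrow lift $y$ of $t$, annihilated by an extreme point of $\partial w$, is adjacent to $b$ and $p$. But $y\not\perp w$, a contradiction.

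Suppose instead that $\pi_1\in M(b)\setminus M(w)$ and $\pi_2\in M(p)\setminus M(w)$. Then $\|\pi_i(w)\|<1$; cut off above both norms. Choose extreme $f_1\in\partial b$ and $f_2\in\partial p$ in these blocks, equal if $\pi_1=\pi_2$, and a norm-one $a$ with $f_i(a)=1$. Then $y=w^\sharp-Q_w(a)$ is adjacent to $b$ and $p$, but $w\not\perp y$.
\end{proof}

Call non-zero $e,z$ \emph{centrally disjoint} if $U(e)\cap U(z)=\emptyset$. Such pairs exist exactly in non-prime algebras. If $\|e\|=\|z\|=1$, the proof of (a) gives
\begin{equation}\label{meet}
N(e+\tfrac12z)=N(e)\cap N(e+z),\qquad e+z\sim e-z.
\end{equation}
We also note that two weightings $x,x'$ of one element are not adjacent if $M(x)\subseteq U(x')$.

\begin{lemma}\label{ideals}
Suppose one of $\A,\B$ is not prime, and neither is $\FF\oplus\FF$. Then there are non-zero ideals $\I,\I'$ of $\A$, each the annihilator of the other, which $\phi$ maps onto such a pair $\J,\J'$ in $\B$.
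\end{lemma}
\begin{proof}
A non-prime algebra has proper bounds by \eqref{meet}. By \eqref{local}, therefore, neither algebra is $\RR$, $\CC$ or $\HH$. We normalize preimages when convenient.

\textbf{Case 1:} there is a scalar summand. We may assume $\B=\KK\oplus\B'$ with $\dim\B'\ge2$. Call an element \emph{properly singular} if it is singular but does not lie in a scalar summand. Up to twins, such an element is $e+\frac12z$, with $e$ in a scalar summand and $z$ in its complement, both of norm one. Moreover, all $e+\frac\lambda2z$, $\lambda\in\TT$, are twins, because $e\perp y$ implies that $\partial y$ annihilates $e$.

Let $w,b,p_\pm$ be the preimages of $e+\frac12z,\ e,\ e\pm z$. Then $N(w)=N(b)\cap N(p_\pm)$, and $w,b$ are not twins. If $w$ were not singular, Lemma \ref{order} would give $M(p_\pm)=M(w)$ for both signs or $U(p_\pm)=U(w)$ for both signs. This contradicts $p_+\sim p_-$. Since $w$ has a proper upper bound, it is properly singular. Thus $\phi$ and $\phi^{-1}$ preserve this property.

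Now let $0\ne e\in\KK$. It has no proper upper bound. Its proper lower bounds are properly singular by Lemma \ref{order}(b), and they form at least three twin classes by \eqref{local}. So $b=\phi^{-1}(e)$ has the same properties. If $b$ is singular, it lies in a scalar summand, since its component there is an upper bound.

Suppose $b$ is not singular. Write $\A=\KK_1\oplus\A'$, with $\KK_1$ a scalar summand, and $b=\alpha k+b'$, where $\|k\|=\|b'\|=1$ and $0\le\alpha\le1$. If $\alpha<1$, then $b\sqsubseteq b'$ forces $\alpha=0$, and $\frac12k+b'$ is a non-singular proper lower bound. So $\alpha=1$. The proper lower bound $\frac12k+b'$ must be singular, so $b'$ peaks only in a scalar summand $\KK_2$. As $b$ has no proper upper bound, $b'\in\KK_2$. Also $\A=\KK_1\oplus\KK_2$, since otherwise adding a small element of the complement to $b$ gives a non-singular proper lower bound. But now, by \eqref{local}, the properly singular lower bounds of $b$ form only two twin classes, a contradiction.

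Hence $b$ lies in a scalar summand, which we call $\KK_1$. The same count shows that its complement $\A'$ is not one-dimensional. Any two non-zero elements of $\KK$ have a common non-neighbour in $\KK$, so $\phi^{-1}(\KK)\subseteq\KK_1$. By symmetry equality holds, and $\phi(\A')=\phi(N(\KK_1))=\B'$.

\textbf{Case 2:} there is no scalar summand, and hence no singular element. Let $e,z\in\B$ be centrally disjoint and of norm one, with preimages $b,c$. We show that $b,c$ are centrally disjoint. The lemma then follows, because the annihilator of an ideal consists of $0$ and the elements centrally disjoint from all its non-zero elements.

Put $z_1=z$ and $z_2=-z$. The ideal generated by $z$ has dimension at least two. So it contains a norm-one $z_3$ such that, for $i\ne j$, some block sends $z_i,z_j$ to non-zero operators which are not positively proportional. Let $w_i,p_i$ be the preimages of $e+\frac12z_i$ and $e+z_i$, rotated so that $b$ and $p_i$ are weightings of $w_i$. Lemma \ref{order}, applied in $\B$, shows that
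\begin{equation}\label{conflict}
\begin{gathered}
w_i,w_j\text{ have no common lower bound if }i\ne j,\\
\text{and }\ w_1,w_2\sqsubseteq u\sqsubseteq b\ \text{ implies that }u,b\text{ are twins.}
\end{gathered}
\end{equation}
Since $w_i$ is a twin of neither $b$ nor $p_i$, Lemma \ref{order}(c) leaves two types:
$$\text{(i) }M(w_i)=M(b),\ U(w_i)=U(p_i);\qquad\text{(ii) }U(w_i)=U(b),\ M(w_i)=M(p_i).$$

Two weightings $a,a'$ of one element have a blockwise maximum $a\vee a'$ in $\A$. Indeed, if $a+a'=v|a+a'|$ is the polar decomposition, take $\frac12(a+a'+v|a-a'|)$. This lies in $\A$ because $|a-a'|\le|a+a'|$.

Suppose $w_1$ has type (ii). If $w_i$ has type (ii) and $M(w_i)$ meets $M(w_j)$, then $w_i+w_j$ is a common lower bound. So all three $w_i$ have type (ii), and the sets $M(w_i)\subseteq M(b)$ are pairwise disjoint. But \eqref{conflict} with $u=w_1\vee w_2$ gives $M(b)=M(w_1)\cup M(w_2)$, a contradiction.

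Thus $w_1$ has type (i). So does $w_2$, and the same holds with $e$ and $z$ interchanged. Hence $c$ is, up to a factor in $\TT$, a weighting of each of $w_1,w_2$. If $U(b)$ meets $U(c)$, a single rotation of $c$ makes both factors equal to one. Then \eqref{conflict} with $u=b\vee\frac12c$ gives $U(c)\subseteq U(b)$, which contradicts $b\sim c$.
\end{proof}

For the rest of this subsection we keep the hypotheses and the ideals of Lemma \ref{ideals}. The ideals $\I\oplus\I'$ and $\J\oplus\J'$ are essential, so their blocks compute the norms of $\A$ and $\B$. The use of directed families in the next proof goes back to Tanaka \cite{tanaka2}.

\begin{lemma}\label{tau}
We have $\FF_1=\FF_2$. There is a bijection $\tau$ as in Lemma \ref{blocks}, from the atoms of $\I$ and $\I'$ onto those of $\J$ and $\J'$, with the following properties. An element $x\in\I\cup\I'$ peaks at $v$ if and only if $\phi(x)$ peaks at $\tau v$, and
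\begin{equation}\label{zeros}
f_v(y)=0\Longleftrightarrow f_{\tau v}(\phi(y))=0\qquad(y\in\A).
\end{equation}
\end{lemma}
\begin{proof}
First, $\phi$ preserves $\preceq$ on $\I$ in both directions. This is trivial if $\I$, and hence $\J$, is one-dimensional. Otherwise let $b,c,y\in\I$, with $\phi(c)\preceq\phi(b)$, $c\perp y$ and $\|y\|<1$. Take a norm-one $z\in\I'$ and put $a=y+z$. Then $a\sqsubseteq z$, so $M(\phi(a))\subseteq M(\phi(z))$ by Lemma \ref{order}(b), and $\phi(a)\perp\J$. Now $c\sim a$ gives $\phi(b)\sim\phi(a)$, whence $b\perp y$. So $c\preceq b$. The converse, and the case of $\I'$, are symmetric.

By compactness and the Krein-Milman theorem, the maximal downward directed subsets of $(\I\setminus\{0\},\preceq)$ are the sets $P_v$ of elements peaking at an atom $v$. This defines $\tau$ on $\I$, and likewise on $\I'$. By Lemma \ref{kernel} and narrow lifts, $f_v(y)=0$ if and only if every $c\in P_v$ dominates some $c'\in\I$ adjacent to $y$. This gives \eqref{zeros}, so $\tau$ preserves linear dependence. For $v,w$ in a common row or column, $f_v(w)=0$ exactly when $f_v$ vanishes on $P_w$. Thus Lemma \ref{blocks} applies.

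If all the blocks are one-dimensional, one of $\I,\I'$ has two non-proportional atoms $v,w$. The relation of having a common $\preceq$-lower bound in $P_v\cap P_w$ splits this set into $|\TT|$ classes. So the fields agree in this case too.
\end{proof}

Let $Tx=(T_\pi\pi(x))_\pi$, where $\pi$ runs over the blocks of $\I\oplus\I'$, and regard $\B$ as a subalgebra of $\prod B(H_{\pi'})$. By \eqref{zeros},
\begin{equation}\label{form}
\pi'(\phi(x))=h_\pi(x)\,T_\pi\pi(x),\qquad h_\pi(x)\in\FF\setminus\{0\},
\end{equation}
where in an exceptional block we require $\pi(x)\in\RR\cup i\RR$. In every block, $x$ is disjoint from $v$ if and only if $\phi(x)$ is disjoint from $\tau v$. We still have to compare the scalars $h_\pi(x)$ for different $\pi$.

\begin{lemma}\label{small}
Let $v_1,v_2$ be disjoint atoms of $\I$. If $c\preceq y$, and both are disjoint from $v_1$ and $v_2$, then $\phi(c)\preceq\phi(y)$.
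\end{lemma}
\begin{proof}
We first describe how to \emph{add a peak} at $v_1$. Let $x$ be of norm one and disjoint from $v_1,v_2$, and let $f$ be a finite functional whose atoms are disjoint from them. Choose a positive contraction $e_0\in\I$ which fixes the initial vectors of $v_1,v_2$ and annihilates $\chi(|x|)\xi$ for the initial vectors $\xi$ occurring in $f$. Put $e=\chi(|x|)e_0\chi(|x|)$, and define $e'$ likewise from $x^*$ and the final vectors. Let $a_0\in\I$ be a lift of $v_1$ disjoint from $v_2$. For $a\in\A$ and $R>\|a\|$, the element
$$\chi(e')a\chi(e)+R\,\psi(e')a_0\psi(e)\in a+\I$$
agrees with $a$ on $\partial x\cup\{f\}$. It peaks at $v_1$, peaks only in blocks of $\I$, and is disjoint from $v_2$. The construction also works with $v_2$ omitted.

Next let $d\in\B$ be disjoint from $\tau v_2$, peak at $\tau v_1$, and peak only in blocks of $\J$. We claim that $x=\phi^{-1}(d)$ peaks at $v_1$. Normalize both. For a level near one, $d^\sharp\in\J$ and $d\not\perp d^\sharp$. Adding a peak at $\tau v_2$ gives $a\in\J$ with $d\not\perp a$. Now $\phi^{-1}(a)\in\I$ peaks at $v_2$, so $\phi^{-1}(a)\perp x$, and therefore $x\not\perp\phi^{-1}(a)$. Thus $x$ peaks only in blocks of $\I$, and we may take $x^\sharp\in\I$. If $x$ did not peak at $v_1$, there would be $a'\in\I\cap\ker f_{v_1}$ with $x\not\perp a'$. We may add to $a'$ a peak at $v_2$. Then $d\sim\phi(a')$ by Lemma \ref{tau}, a contradiction.

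Finally, suppose $\phi(c)\perp d$ and $\phi(y)\not\perp d$ for some $d$. Adding a peak at $\tau v_1$, we may assume that $d$ is as in the previous paragraph. Then $d\sim\phi(c)$, so $c\perp x$ and $y\perp x$. Since $x$ peaks at $v_1$, also $x\perp y$. This contradicts $\phi(y)\not\perp d$.
\end{proof}

\begin{proposition}\label{nonprime}
Under the hypotheses of Lemma \ref{ideals}, Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
If $\I$ and $\I'$ are finite-dimensional, then $\A=\I\oplus\I'$, and Lemmas \ref{blocks} and \ref{tau} show that $\A$ and $\B$ have the same matrix blocks. So let $\I$ be infinite-dimensional.

Call an element \emph{small} if it is disjoint from two disjoint atoms of $\I$; in $\B$ use $\J$. Choose four orthonormal vectors $\xi_j$ in blocks of $\I$, and self-adjoint $e_1,\dots,e_4$ in the unitization with $\sum e_i=1$ and $e_i\xi_j=\delta_{ij}\xi_j$. The elements $e_ixe_j+e_jxe_i$ are small. Hence each self-adjoint or skew-adjoint $x$ is a sum of small elements of the same kind. If a small $x$ peaks at an atom $v$ of $\I$ or $\I'$, then $\phi(x)$ peaks at $\tau v$: shrink $x$ into that ideal and use Lemmas \ref{tau} and \ref{small}.

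\textbf{Step 1:} phases. If $\FF=\CC$, call an atom \emph{admissible} if it is a projection. If $\FF=\RR$, all atoms are admissible, except that in exceptional blocks we admit only $\pm1,\pm i$. For admissible $v,w$ in distinct blocks of $\I\oplus\I'$, choose a small $x$ with $f_v,f_w\in\partial x$ and put
$$r(v,w)=f_{Tv}(\phi(x))/f_{Tw}(\phi(x))\in\TT.$$
For a second choice $x'$, apply Lemma \ref{small} to a shrinking of $x+x'$. This shows that $r$ does not depend on $x$. Hence $r(v,w)r(w,w')=r(v,w')$ for atoms in three distinct blocks.

We claim that $r(v,w)$ does not change when $v$ varies in its block, except that in an exceptional block the pairs $\pm1$ and $\pm i$ may give different values. If $\FF=\CC$, one small positive $x$ peaks at $v,v',w$, and \eqref{form} proves the claim.

If $\FF=\RR$, let $v'$ be admissible with $\|f_v-f_{v'}\|<1$, and take a small $y$ with $f_{v'},-f_w\in\partial y$. Shrink $\phi(x)$ to a narrow small $d$ which peaks at $Tv$ and $Tw$. Then $\phi^{-1}(d)\preceq x$ peaks at $v$ and $w$ with equal signs, so it is adjacent to $y$. Thus $d\perp\phi(y)$. It follows that $f_{Tv}(\phi(y))/f_{Tw}(\phi(y))$ has the sign $-r(v,w)$, and \eqref{form} gives $r(v',-w)=r(v,w)$. So $r$ is even and locally constant in each variable. The atoms of a block are connected modulo sign, which proves the claim.

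We may multiply each $T_\pi$ by an element of $\TT$, and in an exceptional block change the signs of $T_\pi1$ and $T_\pi i$ separately. Normalizing against one base block, we obtain $r=1$. Here we take a non-exceptional base if there is one. Otherwise there are infinitely many blocks, and the cocycle identity allows us to fix the sign of $Ti$ in the base block last.

\textbf{Step 2:} averaging. Let $x$ be small and of norm one. Assume it is positive if $\FF=\CC$, and self-adjoint or skew-adjoint if $\FF=\RR$. For $1\le j\le n$ define $x_j\in\A$ by replacing $|x|$ in the polar decomposition by $\omega_j(|x|)$, where $\omega_j(t)=\min(1,\max(0,nt-j+1))$. Then $x=\frac1n\sum x_j$.

Let $j<n$. If $\|\pi(x)\|>j/n$, then $x_j$ peaks at an admissible atom of $\pi$. By Step 1, $h_\pi(x_j)$ has the same value $h_j$ for all these $\pi$, and $|h_j|=\|\phi(x_j)\|$. If $\|\pi(x)\|\le(j-1)/n$, then $x_j$ and $\phi(x_j)$ vanish in $\pi$ and $\pi'$. So in each block, $\phi(x_j)/h_j$ and $Tx_j$ differ for at most one $j$. Therefore
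$$\Bigl\|Tx-\frac1n\sum_{j<n}\frac{\phi(x_j)}{h_j}\Bigr\|\le\frac3n,$$
and $Tx\in\B$. Thus $T$ maps $\A$ into $\B$ if $\FF=\RR$, and maps the self-adjoint part of $\A$ into $\B$ if $\FF=\CC$.

\textbf{Step 3:} surjectivity. Write $T=u\Theta$, where $u=(T_\pi1)_\pi$ is unitary. In each block $\Theta$ is a real-linear $*$-isomorphism or $*$-anti-isomorphism. Let $y\in\B$ be small, positive and of norm one, and let $x$ be the normalization of $\phi^{-1}(y_j)$, $j<n$. Wherever $\|\pi'(y)\|>j/n$, we have $|Tx|=|(Tx)^*|=y_j$. Hence $a=|x|+|x^*|$ satisfies
$$y_{j+1}\le\Theta(a)=|Ta|,\qquad y_{j+1}\le u\Theta(a)u^*=|(Ta)^*|.$$
Since $Ta=u|Ta|\in\B$, this gives $uy_{j+1},u^*y_{j+1}\in\B$. Averaging over $j$ and letting $n\to\infty$, we get $uy,u^*y\in\B$. Such elements $y$ span the self-adjoint part, so $u$ is a multiplier of $\B$.

Replace $\phi$ by $u^*\phi$ and $T$ by $\Theta$. Now $\Theta$ preserves admissible atoms in both directions, so Step 2 applies to $\phi^{-1}$ and $\Theta^{-1}$. If $\FF=\RR$, then $\Theta$ is a linear isometry of $\A$ onto $\B$. If $\FF=\CC$, it is a Jordan isomorphism of the self-adjoint parts, and its complex-linear extension is an isometry \cite{kadison}.
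\end{proof}

\subsection{Infinite-dimensional prime algebras}
In this subsection both algebras are prime and infinite-dimensional. If $\A$ has a minimal projection, it has a faithful block in which it contains all finite-rank operators. We then speak of its \emph{rank-one elements}.

Otherwise, each finite-dimensional subspace $V\subseteq\A$ has a block in which all its non-zero elements have infinite rank. Indeed, the rank of $\pi(a)$ is unbounded for $a\ne0$, or else $\overline{a^*\A a}$ would be prime and subhomogeneous, hence finite-dimensional. The condition $\operatorname{rank}\pi(a)>k$ is open in $(\pi,a)$. Now use the compactness of the unit sphere of $V$, and the fact that the spectrum of $\A$ is a Baire space whose non-empty open sets are dense. In either case twins are proportional, by \eqref{local}.

For $d\in\A$ let $C_d$ be the hereditary subalgebra generated by the positive elements $z$ with $zd=dz=0$.

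\begin{lemma}\label{realize}
Let $\pi(C_d)$ be infinite-dimensional, let $X,Y$ be $k$-tuples in $H_\pi$, and let $\kappa(a)=Y^*aX\in\M_k(\KK_\pi)$. Let $V\subseteq\A$ be finite-dimensional, and let $E\subseteq V$ be finite with $0\notin W(\kappa(t))$ for $t\in E$. Suppose finite functionals $f_1,\dots,f_m$ annihilate $y_0$. Then they annihilate some $y$ such that:
\begin{itemize}
\item $y\perp a$ whenever $a\in V$ and $0\in W(\kappa(a))$;
\item $y\not\perp t$ for $t\in E$;
\item $d\not\perp y$, provided that $d\not\perp y_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that the $f_i$ are independent and $\|y_0\|<1$. In the essential subspace of $\pi(C_d)$ choose orthonormal $k$-tuples $X',Y'$, orthogonal to $X$, $Y$ and the vectors occurring in the $f_i$, such that $Y'^*aX'=Y'^*aX=Y^*aX'=0$ for $a\in V$. Let $e\in C_d$ be a positive contraction which fixes $X',Y'$ and annihilates the vectors of the $f_i$. Put $z=\psi(e)z_0\psi(e)$, where $z_0$ is a lift of $Y'X'^*$.

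By exponentiating skew-adjoint lifts we obtain unitaries $u_\varepsilon,v_\varepsilon$ in the unitization, tending to $1$ as $\varepsilon\to0$, with
$$v_\varepsilon X'=X'(1-\varepsilon^2X^*X)^{1/2}+\varepsilon X,\qquad u_\varepsilon Y'=Y'(1-\varepsilon^2Y^*Y)^{1/2}+\varepsilon Y.$$
Consider $y=u_\varepsilon(z+\chi(e)y_\varepsilon\chi(e))v_\varepsilon^*$. At $\varepsilon=0$ the equations $f_i(y)=0$ for $y_\varepsilon$ are independent and are solved by $y_0$. So they have solutions $y_\varepsilon\to y_0$, uniformly in $z_0$. At $\varepsilon=0$ the elements $y$ and $y_0$ agree on $\partial d$, so the last requirement holds for small $\varepsilon$. Fix such an $\varepsilon$. The values of $\partial y$ at $a\in V$ include $\varepsilon^2W(\kappa(a))$, and they are close to this set if $z_0$ is narrow. This gives the other two requirements.
\end{proof}

\begin{proposition}\label{socle}
Theorem \ref{main} holds if one of the two prime algebras has a minimal projection.
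\end{proposition}
\begin{proof}
We claim that $b\ne0$ has rank one if and only if $N(\{a_1,a_2\})\subseteq N(b)$ for some $a_1,a_2\notin\FF b$. If $b$ has rank one and $y\not\perp b$, then $y$ is smooth. Hence
\begin{equation}\label{span}
y\perp s\text{ for all }s\in S,\quad b\in\spn S\quad\Longrightarrow\quad y\perp b.
\end{equation}
So we can take $a_{1,2}=b\pm w$, with $w\ne0$ disjoint from $b$ and of smaller norm.

If $b$ is not of rank one, take an infinite-dimensional block which is injective on $\spn\{a_1,a_2,b\}$ and in which $b$ has rank at least two. For generic pairs $X,Y$, the matrix $\kappa(b)$ is invertible and $\kappa(a_i)\notin\FF\kappa(b)$. Changing $X,Y$ multiplies $\kappa$ on either side by invertible matrices, so we may assume $\kappa(b)=1$. After a generic similarity, each non-central $\kappa(a_i)$ has a non-zero $(1,2)$ entry.

A central $\kappa(a_i)$ can occur only for $\FF=\RR$ and $\KK_\pi=\CC$. In that case multiply $\kappa$ by $\operatorname{diag}(1+is,1-is)$ with $s$ large. Finally, a diagonal similarity makes the non-zero $(1,2)$ entries large. We reach $0\in W(\kappa(a_i))$ and $0\notin W(\kappa(b))$. Lemma \ref{realize}, with $d=y_0=0$ and $f_i\in\partial a_i$, gives $y\in N(\{a_1,a_2\})\setminus N(b)$. This proves the claim.

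Thus $\phi$ preserves rank one in both directions. On atoms, $\sim$ is the relation $f_v(w)=0$. For a finite set $S\cup\{b\}$ of rank-one elements, $b\in\spn S$ if and only if $N(S)\subseteq N(b)$. One direction follows from \eqref{span}. For the other, take a finite-rank element annihilated by the supporting functionals of $S$ but not by that of $b$, and add a large rank-one element disjoint from everything involved. So Lemma \ref{blocks} gives $\FF_1=\FF_2$ and a linear or conjugate-linear isometry $T\colon B(H)\to B(H')$ between the faithful blocks.

Let $y\in\A$. For $\xi$ in a subspace of finite codimension, and all $\eta$, we have $y\perp\eta\xi^*$ and $\phi(y)\perp T(\eta\xi^*)$. Hence $y\xi$ and $T^{-1}(\phi(y))\xi$ span the same $\FF$-subspace for these $\xi$. So $Ty$ is a multiple of $\phi(y)$ plus a finite-rank operator, and $Ty\in\B$. By symmetry $T(\A)=\B$. If $T$ is conjugate-linear, compose it with the adjoint.
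\end{proof}

Assume from now on that there are no minimal projections. Say that a non-empty set $S$ \emph{pierces} a finite set $E$ if $\conv\{\theta_tt;\ t\in E\}$ meets $\FF S$ for every choice of $\theta_t\in\TT$. If $S$ pierces $E$ and $c_t\preceq t$, then
\begin{equation}\label{clause}
N(S\cup\{c_t;\ t\in E\})\subseteq\bigcup_{t\in E}N(t).
\end{equation}
Indeed, any $y$ on the left satisfies $t\perp y$. If $y\not\perp t$ for all $t$, there are $\theta_t$ with $\operatorname{Re}g(\theta_tt)>0$ for all $g\in\partial y$, and then $y\not\perp s$ for some $s\in S$. Note that $\{c;\ c\preceq t\}$ spans an infinite-dimensional space, as it contains $t+a$ whenever $\partial a$ meets $\partial t$.

\begin{lemma}\label{linear}
We have $\FF_1=\FF_2$, and there is a linear bijection $L\colon\A\to\B$ which preserves $\sim$ in both directions.
\end{lemma}
\begin{proof}
For arbitrary linear functionals $\gamma_1,\dots,\gamma_k$ on $V$, we can arrange in Lemma \ref{realize} that
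\begin{equation}\label{pattern}
W(\kappa(a))=\conv\{\gamma_1(a),\dots,\gamma_k(a)\}\qquad(a\in V).
\end{equation}
Take a block in which all non-zero elements of $V$ have infinite rank. By Amitsur's lemma (see \cite{BS}), a finite-dimensional space of operators without non-zero finite-rank members has a separating vector. So we can choose inductively $\xi_j$ orthogonal to $V^*\eta_i$, $i<j$, such that $a\mapsto a\xi_j$ is injective modulo the $\KK_\pi$-span of the $V\xi_i$, $i<j$. Then choose $\eta_j$ orthogonal to that span, with $\langle a\xi_j,\eta_j\rangle_\FF=\gamma_j(a)$. Now $\kappa$ is diagonal and \eqref{pattern} holds.

If a finite $S$ does not pierce $E$, separate the offending convex hull from each line $\FF s$ by a functional $\gamma_s$. Lemma \ref{realize} then gives an element of $N(S)$ adjacent to no element of $E$. Together with \eqref{clause} this shows:
\begin{equation}\label{transfer}
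\text{if a finite }S\text{ pierces }E\text{ and }c_t\preceq t,\text{ then }\phi(S\cup\{c_t\})\text{ pierces }\phi(E).
\end{equation}
We now use projective language, and take $S\cup\{c_t\}$ to have no point in common with $E$. Over $\RR$, two points are pierced exactly by the sets which meet both open arcs of their line. Over $\CC$, no finite set pierces two points. Hence $\FF_1=\FF_2$.

\textbf{Case 1:} $\FF=\RR$. Five independent elements cannot have collinear images. Otherwise label the images $t_1,s_1,t_2,t_2',s_2$ in cyclic order, and take $c\preceq t_1$ off their line. Apply \eqref{transfer} to $\phi^{-1}$ with $S=\{s_1,s_2\}$. It shows that $\phi^{-1}(c)$ lies on the lines joining $\phi^{-1}(t_1)$ to $\phi^{-1}(t_2)$ and to $\phi^{-1}(t_2')$, which is absurd. So, for any two points $E$, we can choose the $c_t$ with images off the line through $\phi(E)$. Now \eqref{transfer} shows that $\phi$ preserves collinearity.

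\textbf{Case 2:} $\FF=\CC$. We claim that four distinct points $t_j$ are pierced by a finite set exactly when they lie on a projective line but not on a circle in it.

In that situation the vectors $\theta_jt_j$ span a real space of dimension at least three. So the projection from the relative interior of their cone to the line is a submersion somewhere. A point $s\notin E$ in the resulting open set is still covered for nearby $\theta$, and compactness of $\TT^4$ gives a finite piercing set.

Conversely, fix a finite $S$. Suppose no three $t_j$ are collinear. For $s\in S$, the vectors $(\alpha_j)$ with $\sum\alpha_jt_j\in\CC s$ form a space of dimension at most two. Those supported on three given indices form a space of dimension at most one, and each non-zero one has at least two non-zero entries. So only a null set of $\theta$ is affected by $S$.

Suppose instead that three or four of the points lie on a circle in a line. Write them as $a+r_jb$ with $r_j$ real, and take $\theta_j=e^{i\varepsilon r_j}$. A convex combination of at least two of them is $\lambda(a+\zeta b)$, where $\arg\lambda=O(\varepsilon)$ and $0<\operatorname{Im}\zeta=O(\varepsilon)$. The positivity follows from $(r_j-r_k)\sin\varepsilon(r_j-r_k)>0$. For small $\varepsilon$ these points avoid $S$. If the fourth point is off the line, each $s\in S$ excludes only an arc of length $O(\varepsilon)$ for $\theta_4$. This proves the claim.

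By \eqref{transfer}, $\phi$ preserves such quadruples, and hence collinearity.

In both cases the fundamental theorem of projective geometry gives a semilinear bijection $L$ with $Lx\in\FF\phi(x)$. In Case 2 its automorphism preserves non-real cross-ratios in both directions, so it is the identity or the conjugation. Compose with the adjoint if necessary.
\end{proof}

The differentiation argument below is in the spirit of the Koldobsky-Blanco-Turn\v sek theorem \cite{BT} on linear preservers of $\perp$.

\begin{lemma}\label{isometry}
The map $L$ is a scalar multiple of an isometry.
\end{lemma}
\begin{proof}
Call $d\ne0$ \emph{thin} if $C_d\ne0$. Let $d\in\B$ be thin and of norm one, and let $b=L^{-1}d$. We show first that $c\preceq b$ implies $Lc\preceq d$.

Otherwise a finite $f\in\partial(Lc)$ annihilates some $y_0$ with $d\not\perp y_0$. Choose a positive norm-one $w\in C_d$ annihilating the vectors of $f$. Choose $c'\preceq L^{-1}w$ such that $Lc'$ is close to $w$ but not proportional to it. Take extreme $f_1\in\partial w$ and $f_2\in\partial(Lc')$; then $f_2(w)\ne0$.

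If $f_1,f_2$ are proportional on $w\B+\B w$, then they are proportional on $\B$. Indeed, their values on $w\B$ show that their initial vectors span the same $\KK_\pi$-line, so $f_i(a)=f_i(aw)$ for both. We can therefore correct $y_0$ by an element of $w\B+\B w$, a space annihilated by $f$ and $\partial d$, to get $f_1(y_0)=f_2(y_0)=0$.

In \eqref{pattern} use functionals with $\gamma_j(w)=1$, such that one annihilates $Lc$, one annihilates $Lc'$, and $\conv\{\gamma_j(d)\}\supseteq\TT$. Lemma \ref{realize} gives $y$ adjacent to $Lc$, to $Lc'$ and to all $d+\lambda w$, $\lambda\in\TT$, but to neither $d$ nor $w$. Since $\{b+\lambda L^{-1}w\}$ pierces $\{b,L^{-1}w\}$, this contradicts \eqref{clause}.

Put $q(y)=\|L^{-1}y\|/\|y\|$. By Lemma \ref{kernel} and what we have just proved, $d\perp L(\ker g)$ for every extreme $g\in\partial b$. So $\|gL^{-1}\|\le q(d)$. By the Krein-Milman theorem,
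\begin{equation}\label{support}
gL^{-1}\in q(d)\,\partial d\qquad\text{for all }g\in\partial(L^{-1}d).
\end{equation}
Along a segment of thin elements, \eqref{support} shows that the Lipschitz function $\log q$ has derivative zero almost everywhere. So $q$ is constant there.

Given an atom $v$ of $\B$, choose a positive norm-one $e\in C_d$ annihilating its vectors. Let $d'=\chi(e)x\chi(e)$, where $x$ is a narrow lift of $v$. The element $\psi(e)$ annihilates both $d$ and $d'$, so $q(d')=q(d)$. Applying \eqref{support} to $d'$ and passing to the limit gives $\|L^{-1}y\|\ge q(d)|f_v(y)|$. Thus $q\ge q(d)$ everywhere.

By symmetry $q\le q(Lc)$ for each thin $c\in\A$. There is a thin $c\preceq b$, namely $\chi(e)b\chi(e)$, where $e$ is positive, of norm one, and annihilates the vectors of an extreme point of $\partial b$. For $g\in\partial(Lc)$, the symmetric form of \eqref{support} gives $q(Lc)\,gL\in\partial c\subseteq\TT\partial b$. Then \eqref{support} yields $q(Lc)=q(d)$, so $q$ is constant.
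\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An orthograph has no edges exactly when the algebra is one-dimensional, so $\dim\B\ge2$. By the fact on common neighbours, the only other algebras with an isolated vertex are $\FF\oplus\FF$, where $(1,\frac12)$ is isolated. There are finitely many twin classes in $\RR\oplus\RR$ and infinitely many in $\CC\oplus\CC$. So the theorem holds if either algebra is $\FF\oplus\FF$.

Otherwise, if either algebra is not prime, apply Proposition \ref{nonprime}. Suppose both are prime. An infinite-dimensional algebra has an infinite clique, again by the fact on common neighbours. A finite-dimensional one has none, since adjacent unit vectors are at distance at least one. So either both algebras are simple and finite-dimensional, and Proposition \ref{simple} applies, or both are infinite-dimensional, and we use Proposition \ref{socle} or Lemmas \ref{linear} and \ref{isometry}.
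\end{proof}

Complex $C^*$-algebras are linearly isometric exactly when they are Jordan $*$-isomorphic \cite{kadison,PS}. We can therefore restate the classification as follows.

\begin{corollary}
For real or complex $C^*$-algebras of dimension at least two, the following are equivalent:
\begin{enumerate}
\item their orthographs are isomorphic;
\item they are BJ-isomorphic;
\item they have the same field and are linearly isometric.
\end{enumerate}
For complex algebras these conditions hold if and only if the algebras are Jordan $*$-isomorphic.
\end{corollary}
\begin{proof}
A linear isometry gives (1) and (2). All real and complex lines have the same cardinality, so an isomorphism of orthographs lifts to a bijection preserving $\sim$. Thus each of (1) and (2) implies (3) by Theorem \ref{main}.
\end{proof}

\end{document}
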